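\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\e}{\mathbf e}
\newcommand{\SRF}{\mathrm{SRF}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{Exponential sums perturbed by noise: The accuracy of ESPRIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y_k=\sum_{j=1}^r a_jz_j^k$ with $|z_j|=1$. Recovering the nodes $z_j$ and the amplitudes $a_j$ from $2n+1$ noisy samples is a basic task in signal processing. The usual tools are ESPRIT and the matrix pencil method.

When some nodes are much closer than $1/n$, the minimax errors were found by Batenkov, Goldman and Yomdin. Their experiments suggested that the matrix pencil method attains them. The available guarantees require far less noise, miss a factor $1/n$, and do not distinguish clustered from isolated nodes.

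We prove that both methods attain the minimax errors, for every node and every amplitude, up to the minimax noise level. Our bounds cover all configurations of nodes, with constants depending only on $r$. For random noise, we show that ESPRIT attains the order of the Cram\'er--Rao bound, also inside clusters.

The proof carries out the contour expansion of Tran and Vu in a matrix norm which records the commutator with the shift.

\textbf{Mathematics Subject Classifications:} 47A55, 65F15, 94A12.
\end{abstract}
\maketitle

\section{Introduction}

Let $z_1,\dots,z_r$ be distinct points on the unit circle, and let $a_1,\dots,a_r$ be nonzero complex numbers. We know $r$, and we observe
\[
\tilde y_k=y_k+\xi_k,\qquad y_k=\sum_{j=1}^r a_jz_j^k,\qquad -n\le k\le n,
\]
where $\xi_k$ is noise. The task is to recover the nodes $z_j$ and the amplitudes $a_j$. It appears in radar, spectroscopy, imaging and quantum phase estimation.

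ESPRIT \cite{RK} solves it by a low-rank approximation. Set $m=n+1$ and form the $m\times m$ Toeplitz matrices
\[
A=(y_{k-l}),\qquad E=(\xi_{k-l}),\qquad \tilde A=A+E\qquad(0\le k,l\le n).
\]
The matrix $A$ has rank $r$; let $\sigma_r$ be its least nonzero singular value. The algorithm has three steps.
\begin{itemize}
\item Compute the $m\times r$ matrix $\tilde U$ of leading left singular vectors of $\tilde A$.
\item Let $\tilde U_\uparrow$ and $\tilde U_\downarrow$ be $\tilde U$ without its last and its first row, respectively. Output the eigenvalues $\tilde z_j$ of $\tilde U_\uparrow^+\tilde U_\downarrow$, where $+$ denotes the pseudo-inverse.
\item Output the $\tilde a_j$ which minimize $\sum_{|k|\le n}|\tilde y_k-\sum_j\tilde a_j\tilde z_j^k|^2$.
\end{itemize}
Reversing the columns of $\tilde A$ gives the usual Hankel matrix, with the same $\tilde U$.

The hard case is \emph{super-resolution}. Suppose that $p$ nodes form a cluster with mutual distances of order $\Delta\ll1/n$, and set $\SRF=1/(n\Delta)$. Suppose also that the other nodes are well separated, the amplitudes have order one, and $|\xi_k|\le\epsilon$. Batenkov, Goldman and Yomdin \cite{BGY} showed that, for $\epsilon$ up to order $\SRF^{-(2p-1)}$, the minimax errors have the following orders:
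\begin{equation}\label{minimax}
\begin{array}{l|cc}
&\text{node}&\text{amplitude}\\\hline
\text{in the cluster}&\epsilon\,\SRF^{2p-2}/n&\epsilon\,\SRF^{2p-1}\\
\text{outside the cluster}&\epsilon/n&\epsilon
\end{array}
\end{equation}
Their upper bounds do not come with an efficient algorithm. They found numerically that the matrix pencil method \cite{HS}, a close relative of ESPRIT, achieves these errors. As far as we know, this has not been proved for either method.

{\bf Main Question.} {\it Do ESPRIT and the matrix pencil method attain \eqref{minimax}, in the whole range of $\epsilon$?}

The standard approach bounds the perturbation of $\tilde U$ by Wedin's theorem, and then applies the Bauer--Fike or Gershgorin theorem. The best result of this type that we know is due to Li, Liao and Fannjiang \cite{LLF}. It gives a node error of order $\epsilon\,\SRF^{2p-2}$, once $\epsilon$ is below order $\SRF^{-(4p-3)}/n$. Thus both the error and the noise level are off by a factor $n$, and the noise level is off by a further $\SRF^{2p-2}$. Moreover, isolated nodes get the same bound as clustered ones.

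In this paper, we answer the question affirmatively. Our starting point is the method of Tran and Vu \cite{TV} for low-rank approximation. They expand a contour integral, split the resolvent into its signal and null parts, and integrate each resulting word before taking norms. This lets them replace $\|E\|$ by smaller ``skewness'' parameters, which measure how the noise meets the signal. In our problem, the relevant skewness is that $E$ almost commutes with the shift.

{\it Notation.} We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\e_0,\dots,\e_n$ for the standard basis. The letters $C_r,c_r,n_0$ denote positive constants depending only on $r$, and $C$ denotes an absolute constant. They may change from line to line. We assume $n\ge n_0$ throughout. All error bounds hold after a relabeling of the $\tilde z_j$.

\subsection{A few illustrative results}

\begin{theorem}\label{toy1}
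Suppose that $p$ of the nodes have mutual distances at least $\Delta$, where $\Delta\le1/n$, and that each remaining node is at distance at least $1/n$ from all other nodes. Suppose that $|a_j|\ge1$ and $|\xi_k|\le\epsilon\le c_r\SRF^{-(2p-1)}$. Then the errors of ESPRIT are at most $C_r$ times the entries of \eqref{minimax}.
\end{theorem}

The same holds for the matrix pencil method; see Section \ref{sec:MP}. Neither algorithm needs to know where the cluster is.

\begin{theorem}\label{toy2}
Suppose that the nodes have mutual distances at least $1/n$, and that the $\xi_k$ are independent centered Gaussians with variance $\tau^2$. If $\min_j|a_j|\ge\tau n^{-1/2}\log^Cn$, then with probability at least $0.99$,
\[
|\tilde z_j-z_j|\le C_r\frac{\tau}{|a_j|\,n^{3/2}}\qquad\text{for all }j.
\]
\end{theorem}

\subsection{Structure of the rest of the paper}
\begin{itemize}
\item Section \ref{sec:gen} states the results for arbitrary nodes and discusses their sharpness.
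\item Section \ref{sec:det} states the deterministic theorem behind them. We outline its proof in Section \ref{sec:strategy} and give the details in Section \ref{sec:proof}.
\item Section \ref{sec:prep} collects estimates on exponential sums. In Section \ref{sec:genproof}, we use them to prove the results of Section \ref{sec:gen}.
\item Section \ref{sec:MP} treats the matrix pencil method and reviews related work.
\end{itemize}

\section{General results with bounded and random noise}\label{sec:gen}

The geometry enters through two numbers for each node:
\[
w_j:=\prod_{l\ne j}\max\Big\{1,\frac1{n|z_j-z_l|}\Big\},\qquad
\delta_j:=\min\Big\{1,\ n\min_{l\ne j}|z_j-z_l|\Big\}.
\]

\begin{theorem}\label{bounded}
If $|\xi_k|\le\epsilon\le c_r\min_j|a_j|\delta_j/w_j^2$, then for every $j$,
\[
|\tilde z_j-z_j|\le C_r\frac{\epsilon w_j^2}{n|a_j|},\qquad
|\tilde a_j-a_j|\le C_r\frac{\epsilon w_j^2}{\delta_j}.
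\]
\end{theorem}

In Theorem \ref{toy1}, a node of the cluster has $w_j\le\SRF^{p-1}$ and $\delta_j\ge1/\SRF$, while the other nodes have $w_j=\delta_j=1$. So Theorem \ref{toy1} is a special case.

The errors of the clustered nodes can be far larger than $\epsilon/n$. The next theorem shows that they cancel in the reconstructed signal. Its hypothesis is weaker, and allows noise levels at which the nodes are not resolved.

\begin{theorem}\label{backward}
Suppose that $|\xi_k|\le\epsilon\le c_r\sigma_r/n$; this holds when $\epsilon\le c_r'\min_j|a_j|/w_j^2$. Then some solution $(\hat y_k)$ of the linear recurrence with characteristic polynomial $\prod_j(\zeta-\tilde z_j)$ satisfies
\[
\max_{|k|\le n}|\hat y_k-y_k|\le C_r\epsilon .
\]
\end{theorem}

\begin{theorem}\label{random}
There is an absolute constant $C_1$ with the following property. Let the $\xi_k$ be independent and centered, with $\mathbf E\exp(|\xi_k|^2/\tau^2)\le2$. Suppose that
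\[
\tau n^{-1/2}\log^{C_1}n\le\min_j|a_j|\delta_j/w_j^2 .
\]
Then, for $1\le t\le\log n$, with probability at least $1-e^{-t^2}-1/n$,
\[
|\tilde z_j-z_j|\le C_r\,t\,\frac{\tau w_j^2}{|a_j|\,n^{3/2}}\qquad\text{for all }j.
\]
\end{theorem}

Taking $t=3$ and $w_j=\delta_j=1$ gives Theorem \ref{toy2}.

\begin{remark}[Sharpness]
Theorem \ref{toy1} matches the lower bounds of \cite{BGY}. The node bounds are in fact sharp for every configuration with positive amplitudes.

Fix $j$. Let $I$ consist of the indices $l$ with $|z_l-z_j|<1/n$, and put $p=|I|$. For $l\in I$, write $z_l=e^{i\theta_l}$ with $|\theta_l-\theta_j|\le\frac\pi2|z_l-z_j|$. The divided difference of $g(\theta)=e^{ik\theta}$ at the points $\theta_l$, $l\in I$, each taken twice, is
\[
\sum_{l\in I}\big(\alpha_lg(\theta_l)+\beta_lg'(\theta_l)\big),\qquad
\beta_j=\prod_{l\in I\setminus\{j\}}(\theta_j-\theta_l)^{-2}\ge c_rn^{2p-2}w_j^2 .
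\]
The coefficients are real and independent of $k$. By the Hermite--Genocchi formula, the sum has modulus at most $n^{2p-1}$ for $|k|\le n$.

Now move $(a_l,\theta_l)$ with velocity $(\alpha_l,\beta_l/a_l)$. Each $y_k$ moves with speed at most $n^{2p-1}$, and $\theta_j$ moves with speed $\beta_j/a_j$. Hence, for all sufficiently small $\epsilon$, two signals within $\epsilon$ of each other have $j$-th nodes at distance at least $c_r\epsilon w_j^2/(na_j)$. For circular Gaussian noise of variance $\tau^2$, the Fisher information along this curve is $O(n^{4p-1}/\tau^2)$. The Cram\'er--Rao bound for $\theta_j$ is therefore at least $c_r\tau^2w_j^4/(a_j^2n^3)$, in agreement with Theorem \ref{random}.
\end{remark}

\begin{remark}[Limitations]
We have not optimized the dependence on $r$, and our constants grow quickly with it. The logarithmic power in the hypothesis of Theorem \ref{random} is not optimized either. Finally, the amplitudes are fitted with the $\tilde z_j$ as computed. Projecting these to the unit circle at most doubles the node errors, but can destroy the cancellation in Theorem \ref{backward}.
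\end{remark}

\section{Deterministic results}\label{sec:det}

\subsection{A deterministic theorem}
Let
\[
\Phi=(z_j^k)_{0\le k\le n,\,1\le j\le r},\quad Z=\operatorname{diag}(z_j),\quad D=\operatorname{diag}(a_j),\quad F=\Phi(\Phi^*\Phi)^{-1}.
\]
Denote the columns of $F$ by $f_j$. Then
\[
F^*\Phi=I,\qquad A=\Phi D\Phi^*,\qquad A^+=FD^{-1}F^* .
\]
The matrix $P=\Phi F^*$ is the orthogonal projection onto $\Ran\Phi$, and we set $Q=I-P$. A vector $u\in\Ran\Phi$ is an exponential sum, so $u_k$ makes sense for all integers $k$.

We use one of the following two pairs of dual norms on $\mathbb C^m$. Here $\omega=e^{2\pi i/m}$ and $\hat v_\alpha=\sum_kv_k\omega^{-k\alpha}$ for $0\le\alpha\le n$.
\begin{itemize}
\item[(i)] $\|v\|_\circ=\|v\|_1$ and $\|v\|_\bullet=\|v\|_\infty$.
\item[(ii)] $\|v\|_\circ=\max_\alpha|\hat v_\alpha|$ and $\|v\|_\bullet=\frac1m\sum_\alpha|\hat v_\alpha|$.
\end{itemize}
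Let $S$ be the cyclic shift, $(Sv)_k=v_{k+1\bmod m}$. In both cases, $S$ is an isometry for both norms, $\|\e_k\|_\circ=1$, and
\begin{equation}\label{norms}
\|v\|_\infty\le\|v\|_\bullet\le\|v\|\le\|v\|_\circ\le\sqrt m\,\|v\|.
\end{equation}

We now introduce two parameters. The first describes the noise. For an $m\times m$ matrix $X$, put $[S,X]=SX-XS$ and
\[
\tn X:=\max\big\{\|X\|_{\circ\to\circ},\|X\|_{\bullet\to\bullet}\big\}+\|[S,X]\|_{\bullet\to\circ}.
\]
The second describes the signal. It is a number $L\ge1$ such that
\begin{equation}\label{defL}
\max\{\|u\|_\bullet,\ |u_{-1}|,\ |u_m|\}\le Lm^{-1/2}\|u\|\qquad\text{for all }u\in\Ran\Phi .
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Put $\Lambda=(2L)^{C_0}$, and suppose that $m\ge4L^2$ and $\Lambda\tn E\le\sigma_r$. Then $\tilde U_\uparrow^+\tilde U_\downarrow$ is similar to
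\begin{equation}\label{rep}
Z+F^*KFD^{-1},\qquad\text{where }K=PKP\text{ and }\|K\|\le\frac{\Lambda\tn E}{m}.
\end{equation}
Moreover, $\|K-K_1\|\le\Lambda\tn E^2/(m\sigma_r)$, where $K_1$ is linear in the noise and is given by \eqref{K1}.
\end{theorem}

\subsection{Where the gain comes from}
By \eqref{defL} and duality,
\begin{equation}\label{P}
\|P\|_{2\to\bullet}=\|P\|_{\circ\to2}\le Lm^{-1/2}.
\end{equation}
Therefore, for every matrix $Y$,
\begin{equation}\label{gain}
\|PYP\|\le\frac{L^2}m\|Y\|_{\bullet\to\circ}.
\end{equation}
In particular, the commutator $[S,X]$ acts on the signal space with norm at most $L^2\tn X/m$. This is the counterpart of the skewness parameters of \cite{TV}.

For the noise itself, $[S,E]$ is supported on one row and one column. As a result, $\tn E$ obeys the same bounds as $\|E\|$, up to a constant for bounded noise and a logarithm for random noise. We will also see that $L$ is at most logarithmic, however close the nodes are. Finally, the entry $(i,j)$ of the perturbation in \eqref{rep} is at most $\|K\|\|f_i\|\|f_j\|/|a_j|$. This is what separates isolated nodes from clustered ones.

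\section{Proof of the deterministic theorem: General strategy}\label{sec:strategy}

Let $\tilde P$ and $\tilde P'$ be the projections onto the $r$ leading left and right singular vectors of $\tilde A$. The error of ESPRIT is governed by a commutator with $S$, to which we want to apply \eqref{gain}. This commutator involves $\tilde P'$, and Wedin's theorem says nothing about $\tn{\tilde P'-P}$.

We therefore expand $\tilde P'$ into words, following \cite{TV}. The signal has exact rank $r$, so we may use a contour around the origin, and then all integrals can be evaluated. The resulting formula is a case of Kato's series \cite[Chapter II]{Kato}; see also Xia \cite{Xia}.

\begin{lemma}\label{expansion}
Let $A$ be any square matrix of rank $r$, and let $\|E\|<\sigma_r/2$. Put
\[
\mathcal A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad
\mathcal E=\begin{pmatrix}0&E\\E^*&0\end{pmatrix}.
\]
Let $Y_0$ be the projection onto $\ker\mathcal A$, and let $Y_k=-(\mathcal A^+)^k$ for $k\ge1$. Then
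\[
\begin{pmatrix}I-\tilde P&0\\0&I-\tilde P'\end{pmatrix}
=Y_0+\sum_{s\ge1}\ \sum_{k_0+\dots+k_s=s}Y_{k_0}\mathcal EY_{k_1}\cdots\mathcal EY_{k_s}.
\]
The inner sum has at most $4^s$ words, and each is block diagonal. Up to sign, each block is a product of $s$ factors $E$ or $E^*$, $s$ factors $A^+$ or $(A^+)^*$, and at most $s$ projections onto $\ker A$ or $\ker A^*$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the circle $|\zeta|=\sigma_r/2$. By Weyl's inequality, the left side equals $\frac1{2\pi i}\int_\Gamma(\zeta-\mathcal A-\mathcal E)^{-1}d\zeta$. On $\Gamma$ we have the uniformly convergent expansions
\[
(\zeta-\mathcal A-\mathcal E)^{-1}=\sum_{s\ge0}(\zeta-\mathcal A)^{-1}\big[\mathcal E(\zeta-\mathcal A)^{-1}\big]^s,\qquad
(\zeta-\mathcal A)^{-1}=\sum_{k\ge0}\zeta^{k-1}Y_k .
\]
A word survives the integration exactly when $\sum_i(k_i-1)=-1$. In particular, for $s\ge1$ the word made only of $Y_0$ and $\mathcal E$ drops out. There are $\binom{2s}s$ surviving words. Each has $2s$ off-diagonal factors, which gives the block structure.
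\end{proof}

The remaining steps are to show that $\tn\cdot$ is submultiplicative, to bound it on each letter, and to express the error of ESPRIT through a commutator.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section, $a\lesssim b$ means $a\le(2L)^Cb$, where $C$ is absolute and does not depend on $C_0$. Put $\gamma=\tn E/\sigma_r$. We choose $C_0$ last, so large that each quantity shown below to be $\lesssim\gamma$ is at most $1/10$.

\subsection{The norm}
We have
\begin{equation}\label{algebra}
\tn I=1,\qquad\tn{XY}\le\tn X\,\tn Y,\qquad\tn{X^*}=\tn X,\qquad\|X\|\le\tn X .
\end{equation}
The first property is clear, and the second follows from $[S,XY]=[S,X]Y+X[S,Y]$. For the third, taking adjoints exchanges the norms $\circ\to\circ$ and $\bullet\to\bullet$ and preserves the norm $\bullet\to\circ$; also $[S,X^*]^*=S^*[S,X]S^*$. For the last, $\|X\|^2$ is the spectral radius of $X^*X$, which is at most $\|X^*X\|_{\circ\to\circ}$.

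We will also use $\|uv^*\|_{\bullet\to\circ}=\|u\|_\circ\|v\|_\circ$.

\subsection{Estimating the letters}
Let $T=\Phi ZF^*$ and $T_-=\Phi Z^{-1}F^*$. These matrices shift an exponential sum one step forward and backward. They differ from $S$ and $S^*$ only at one end:
\begin{equation}\label{shift}
SP=T+\e_n\ell^*,\qquad S^*P=T_-+\e_0\ell_-^*,\qquad PS=T_-^*+\ell_-\e_0^* .
\end{equation}
Here $\ell,\ell_-\in\Ran\Phi$ are defined by $\ell^*u=u_0-u_m$ and $\ell_-^*u=u_n-u_{-1}$ for $u\in\Ran\Phi$. By \eqref{norms} and \eqref{defL},
\begin{equation}\label{ell}
\|\ell\|,\|\ell_-\|\le2Lm^{-1/2},\qquad\|\ell\|_\circ,\|\ell_-\|_\circ\le2L,\qquad\|T\|^2,\|T_-\|^2\le1+L^2/m .
\end{equation}
Since $Z$ is unitary, $T_-^*=FZ\Phi^*$. This gives the key identity
\begin{equation}\label{intertwine}
T_-^*A^+=FZD^{-1}F^*=A^+T .
\end{equation}

\begin{lemma}\label{letters}
Each of $\tn P$, $\tn Q$ and $\sigma_r\tn{A^+}$ is at most $13L^2$.
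\end{lemma}

\begin{proof}
If $X=PXP$, then \eqref{norms} and \eqref{P} give $\|X\|_{\circ\to\circ}\le L\|X\|$. Applying this to $X^*$ gives the same bound for $\|X\|_{\bullet\to\bullet}$. In particular, $\|Q\e_k\|_\circ\le2L$.

By \eqref{shift}, $QSP=Q\e_n\ell^*$ and $PSQ=\ell_-\e_0^*Q$. Hence $[S,P]=QSP-PSQ$ has $\bullet\to\circ$ norm at most $8L^2$. This handles $P$ and $Q$. Next, by \eqref{shift} and \eqref{intertwine},
\begin{align*}
[S,A^+]&=QSPA^++(PSA^+-A^+SP)-A^+PSQ\\
&=Q\e_n\ell^*A^++\ell_-\e_0^*A^+-A^+\e_n\ell^*-A^+\ell_-\e_0^*Q .
\end{align*}
The four terms have $\bullet\to\circ$ norms at most $4$, $2$, $2$ and $4$ times $L^2/\sigma_r$.
\end{proof}

Notice that the largest singular value of $A$ does not appear. Put $b=13L^2$. Lemmas \ref{expansion} and \ref{letters}, together with \eqref{algebra}, now give
\begin{equation}\label{proj}
\tn{\tilde P-P},\ \tn{\tilde P'-P}\le\sum_{s\ge1}(4b^2\gamma)^s\lesssim\gamma .
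\end{equation}

\subsection{The error as a commutator}
Define
\[
V=\tilde P'P\big(I+P(\tilde P'-P)P\big)^{-1}.
\]
The inverse is a Neumann series in the norm $\tn\cdot$, and it commutes with $P$. Therefore
\begin{equation}\label{V}
VP=V,\qquad PV=P,\qquad\Ran V=\Ran\tilde P',\qquad\tn{V-P}\lesssim\gamma .
\end{equation}
Since $AV=A$, the matrix $W:=\tilde AVA^+$ satisfies
\[
W=P+EVA^+,\qquad W=WP,\qquad\tn{W-P}\lesssim\gamma .
\]
As $\tilde A$ maps $\Ran\tilde P'$ onto $\Ran\tilde P$, the columns of $W\Phi$ form a basis of $\Ran\tilde P$.

Let $J=I-\e_n\e_n^*$. For $u\in\Ran\Phi$, we have $\|Ju\|^2\ge(1-L^2/m)\|u\|^2\ge\frac34\|u\|^2$, and so $\|JWu\|\ge\frac12\|u\|$. Thus $G=W^*JW$ is invertible on $\Ran\Phi$, with $\|G^{-1}\|\le4$. It also follows that $\tilde U_\uparrow$ has full column rank. A change of basis in $\Ran\tilde P$ then changes $\tilde U_\uparrow^+\tilde U_\downarrow$ by a similarity. Writing the normal equations in the basis $W\Phi$, we see that this matrix is similar to
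\begin{equation}\label{LS}
F^*G^{-1}W^*JSW\Phi .
\end{equation}

By \eqref{shift} and \eqref{intertwine}, $VSA^+=VPSA^+=V(A^+T+\ell_-\e_0^*A^+)$. Consequently,
\[
SW-WT=\e_n\ell^*+RA^+,\qquad\text{where }R:=[S,EV]+EV\ell_-\e_0^* .
\]
Since $J\e_n=0$, we obtain
\[
G^{-1}W^*JSW=T+KA^+,\qquad\text{where }K:=G^{-1}P(W^*JR)P .
\]
We have $F^*T\Phi=Z$ and $A^+\Phi=FD^{-1}$, so \eqref{LS} equals $Z+F^*KFD^{-1}$.

Now $\|R\|_{\bullet\to\circ}\le(1+2L)\tn{EV}\lesssim\tn E$. Also $\|J\|_{\circ\to\circ}\le2$ and $\|W^*\|_{\circ\to\circ}\lesssim1$. By \eqref{gain}, $\|K\|\lesssim\tn E/m$.

Finally, replace $V$ and $W$ by $P$ in the definition of $K$. With $G_0=PJP$, inverted on $\Ran\Phi$, and using \eqref{shift}, we get
\begin{equation}\label{K1}
K_1:=G_0^{-1}PJR_1P,\qquad R_1:=[S,EP]+E\ell_-\e_0^*=SEP-ET_-^* .
\end{equation}
The three factors change by
\[
\|G^{-1}-G_0^{-1}\|\lesssim\gamma,\qquad\|W^*-P\|_{\circ\to\circ}\lesssim\gamma,\qquad\|R-R_1\|_{\bullet\to\circ}\lesssim\gamma\tn E .
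\]
Another application of \eqref{gain} gives $\|K-K_1\|\lesssim\gamma\tn E/m$. \qed

\section{Some preparations: Estimates on exponential sums}\label{sec:prep}

For a polynomial $h$, the norms $\|h\|$ and $\|h\|_1$ refer to its coefficients. We repeatedly use $\|gh\|\le\|g\|_1\|h\|$. Inequalities like the first part of Lemma \ref{leverage} appear in \cite{CKPS}, and constructions like that of Lemma \ref{interp} appear in \cite{LL}. We include proofs of the forms we need.

\begin{lemma}\label{leverage}
One can take $L=C_r$ for the pair {\rm(i)}, and $L=C_r\log m$ for the pair {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $M=\lfloor n/(2r)\rfloor$, and write
\[
\prod_{j=1}^r\Big(1-\frac1M\sum_{t=1}^M(\zeta/z_j)^t\Big)=1+\sum_{t=1}^{rM}h_t\zeta^t .
\]
Each factor has $\ell^1$ norm $2$, and differs from $1$ by $M^{-1/2}$ in $\ell^2$. Telescoping gives $\|h\|\le2^rM^{-1/2}$. The product vanishes at every $z_j$, so $u_k=-\sum_th_tu_{k+t}$ for $u\in\Ran\Phi$. For $-1\le k\le n/2$, the right side only involves indices in $[0,n]$, and thus $|u_k|\le C_rm^{-1/2}\|u\|$. Reversing the order of the indices covers $n/2<k\le m$. This proves the first claim. Call the resulting constant $L_0$.

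For (ii), recall that $\|QSP\|\le2L_0m^{-1/2}$. Hence the singular values of $PSP$ on $\Ran\Phi$ lie in $[1-4L_0^2/m,1]$. So there is a unitary map $O$ of $\Ran\Phi$ with $\|PSP-O\|\le4L_0^2/m$. If $u$ is a unit eigenvector of $O$ with eigenvalue $\lambda$, then
\[
Su-\lambda u=Q\e_n\ell^*u+(PSP-O)u
\]
has $\ell^1$ norm at most $8L_0^2m^{-1/2}$. Taking Fourier transforms,
\[
|\hat u_\alpha|\le\min\Big\{\sqrt m,\ \frac{8L_0^2}{\sqrt m\,|\omega^\alpha-\lambda|}\Big\}.
\]
Averaging over $\alpha$ gives $\|u\|_\bullet\le CL_0^2m^{-1/2}\log m$. Expanding a general vector in an orthonormal eigenbasis of $O$ costs a further factor $\sqrt r$.
\end{proof}

\begin{lemma}\label{interp}
Let $|x|=1$. Let $x_1,\dots,x_q$, with $q\le2r$, be different from $x$ and within $1/n$ of the unit circle. There is a polynomial $h$ of degree at most $n$ such that $h(x)=1$, $h(x_i)=0$ for all $i$, and
\[
\|h\|\le C_rn^{-1/2}\prod_{i=1}^q\max\Big\{1,\frac1{n|x-x_i|}\Big\}.
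\]
Moreover, if $|x'-x|\le\eta\min\{1/n,\min_i|x-x_i|\}$ with $\eta\le1$, then $|h(x')-1|\le C_r\eta$.
\end{lemma}

\begin{proof}
Let $M=\lfloor n/(2r+1)\rfloor$. Fix $i$, and write $x_i=xe^\mu$ with $|\operatorname{Im}\mu|\le\pi$. Then $|\mu|$ is comparable to $|x-x_i|$. Choose
\[
t=\max\{1,\min\{M,\lfloor1/|\mu|\rfloor\}\}.
\]
Either $t|\mu|\le1$ or $t=1$. In both cases, $|x^t-x_i^t|$ is comparable to $t|\mu|$, which is at least $\frac12\min\{1,M|\mu|\}$. So the polynomial $h_i(\zeta)=(\zeta^t-x_i^t)/(x^t-x_i^t)$ satisfies
\[
\|h_i\|_1\le C_r\max\Big\{1,\frac1{n|x-x_i|}\Big\},\qquad|h_i(x')-1|\le C\frac{t|x'-x|}{t|\mu|}\le C\eta .
\]
The polynomial $h_0(\zeta)=\frac1M\sum_{t<M}(\zeta/x)^t$ has $\|h_0\|=M^{-1/2}$ and $|h_0(x')-1|\le C\eta$. Take $h=h_0h_1\cdots h_q$.
\end{proof}

The vector $f_j$ is the shortest vector $f$ for which $f^*\Phi$ is the $j$-th unit row. Apply Lemma \ref{interp} with $x=z_j$ and the other nodes as the $x_i$. Since $A^+=\sum_jf_jf_j^*/a_j$, we obtain
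\begin{equation}\label{dual}
\|f_j\|\le C_r\frac{w_j}{\sqrt n},\qquad\frac1{\sigma_r}\le\frac{C_r}n\max_j\frac{w_j^2}{|a_j|}.
\end{equation}

\begin{lemma}\label{discs}
Put $\rho_j=r\|K\|\|f_j\|^2/|a_j|$, so that $\rho_j\le C_r\|K\|w_j^2/(n|a_j|)$. If $\rho_j<\delta_j/(2n)$ for all $j$, then $Z+F^*KFD^{-1}$ has exactly one eigenvalue in each disc $|\zeta-z_j|\le\rho_j$.
\end{lemma}

\begin{proof}
Conjugate by $\operatorname{diag}(\|f_j\|/|a_j|)$. Each entry in row $j$ of the perturbation then has modulus at most $\|K\|\|f_j\|^2/|a_j|$. The discs are disjoint, so Gershgorin's theorem applies.
\end{proof}

\section{Proofs of the general results}\label{sec:genproof}

\subsection{Bounded noise}
We use the pair (i), so $L=C_r$. As $E$ is Toeplitz, $[S,E]$ vanishes outside the last row and the first column. Its entries are at most $2\epsilon$ in modulus. Hence $\tn E\le5m\epsilon$. By \eqref{dual}, the hypotheses of Theorems \ref{bounded} and \ref{backward} both imply $\epsilon\le c_r\sigma_r/n$. Theorem \ref{main} then gives the representation \eqref{rep} with
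\begin{equation}\label{Kbound}
\|K\|\le C_r\epsilon\le\sigma_r/m .
\end{equation}
The next two proofs use nothing else about the algorithm that produced the $\tilde z_j$.

\begin{proof}[Proof of Theorem \ref{backward}]
Let $B=Z+F^*KFD^{-1}$. Let $a$ be the vector of amplitudes, and let $\mathbf 1$ be the all-ones vector. Define
\[
\hat y_k=\mathbf 1^\top B^{k+n}Z^{-n}a\qquad(k\ge-n).
\]
By the Cayley--Hamilton theorem, this sequence satisfies the required recurrence. Replacing $B$ by $Z$ gives $y_k$.

Put $x_t=FD^{-1}B^tZ^{-n}a$. Then
\[
x_0=FZ^{-n}\mathbf 1=P\e_n,\qquad x_{t+1}=(T_-^*+A^+K)x_t .
\]
By \eqref{P}, \eqref{ell} and \eqref{Kbound}, we have $\|x_t\|\le e^{L^2+2}Lm^{-1/2}$ for $t\le2n$. Telescoping, and using $\mathbf 1^\top Z^qF^*=\e_0^*PT^q$, we find
\[
\hat y_k-y_k=\sum_{t=0}^{k+n-1}\e_0^*PT^{k+n-1-t}Kx_t .
\]
There are at most $2n$ terms. Each has modulus at most $e^{2L^2+2}L^2\|K\|/m$, and the claim follows.
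\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
By \eqref{Kbound}, the radii in Lemma \ref{discs} satisfy $\rho_j\le C_r\epsilon w_j^2/(n|a_j|)$. Taking $c_r$ small makes $n\rho_j/\delta_j$ as small as we wish, and in particular at most $1/4$. Lemma \ref{discs} gives the bound for the nodes.

The $\tilde z_j$ are now distinct and nonzero. So the sequence $\hat y_k$ of Theorem \ref{backward} is a linear combination of the sequences $\tilde z_j^k$. The least squares fit is at least as close to the data as $\hat y$ is. Hence
\[
d_k:=\sum_l\tilde a_l\tilde z_l^k-y_k\qquad\text{satisfies}\qquad\sum_{|k|\le n}|d_k|^2\le C_rn\epsilon^2 .
\]
Apply Lemma \ref{interp} with $x=z_j$, with the points $z_l$ and $\tilde z_l$ $(l\ne j)$ as the $x_i$, and with $x'=\tilde z_j$. Since $|z_j-\tilde z_l|\ge\frac34|z_j-z_l|$, we get
\[
\|h\|\le C_rw_j^2/\sqrt n,\qquad|h(\tilde z_j)-1|\le C_rn\rho_j/\delta_j\le1/2 .
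\]
If $h_k$ are the coefficients of $h$, then $\sum_kh_kd_k=\tilde a_jh(\tilde z_j)-a_j$. By the Cauchy--Schwarz inequality, this has modulus at most $C_r\epsilon w_j^2$. Therefore
\[
|\tilde a_j-a_j|\le2|\tilde a_jh(\tilde z_j)-a_j|+2|a_j|\,|h(\tilde z_j)-1|\le C_r\epsilon w_j^2/\delta_j .\qedhere
\]
\end{proof}

\subsection{Random noise: Proof of Theorem \ref{random}}
We use the pair (ii), with $L\le\log^2n$. We also use Hoeffding's inequality \cite[Section 2.6]{Ver}: for fixed coefficients $c_k$, the sum $\sum_kc_k\xi_k$ exceeds $Ct\tau\|c\|$ in modulus with probability at most $4e^{-t^2}$.

{\it Bounding $\tn E$.} Let $\hat X$ denote the matrix of $X$ in the orthonormal Fourier basis. The norms $\|X\|_{\circ\to\circ}$ and $\|X\|_{\bullet\to\bullet}$ are the largest absolute row and column sums of $\hat X$. Furthermore,
\[
\|[S,X]\|_{\bullet\to\circ}=m\max_{\alpha,\beta}|\omega^\alpha-\omega^\beta|\,|\hat X_{\alpha\beta}| .
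\]
Since $\sum_{\beta\ne\alpha}|\omega^\alpha-\omega^\beta|^{-1}\le Cm\log m$, it follows that
\[
\tn E\le\max_\alpha|\hat E_{\alpha\alpha}|+C\log m\,\|[S,E]\|_{\bullet\to\circ}.
\]
Each $\xi_k$ occurs at most twice in $[S,E]$. So every quantity $m(\omega^\alpha-\omega^\beta)\hat E_{\alpha\beta}$ is a linear form in the noise with coefficients of modulus at most $2$. The same holds for $\hat E_{\alpha\alpha}=\sum_k(1-|k|/m)\omega^{-k\alpha}\xi_k$. By the union bound, with probability at least $1-1/n$,
\[
\tn E\le C\tau\sqrt n\log^{3/2}n .
\]
On this event, \eqref{dual} and the hypothesis give $\tn E/\sigma_r\le C_r(\log n)^{3/2-C_1}$. We have $\Lambda\le(\log n)^{3C_0}$. With $C_1=3C_0+4$, Theorem \ref{main} applies and yields
\begin{equation}\label{second}
\|K-K_1\|\le\tau/\sqrt n .
\end{equation}

{\it Bounding $K_1$.} This matrix does not depend on the choice of norms, so we may use the constant $L_0$ of the pair (i). Let $u,v\in\Ran\Phi$ be unit vectors. Put $g=JG_0^{-1}u$ and $v'=T_-^*v$. Then $\|g\|\le4/3$ and $g_n=0$. By \eqref{K1},
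\[
u^*K_1v=g^*(SEv-Ev')=\sum_{k=0}^{n-1}\sum_{l=-1}^n\bar g_k\,\xi_{k-l}\,b_l ,
\]
where $b_{-1}=v_0$, $b_n=-v'_n$, and $b_l=(Sv-v')_l$ for $0\le l<n$. By \eqref{shift},
\[
Sv-v'=Q\e_n\ell^*v+\ell_-v_0 .
\]
Together with \eqref{defL} and \eqref{ell}, this gives $\|b\|_1\le CL_0^2m^{-1/2}$.

The coefficients of the linear form $u^*K_1v$ are a convolution, with $\ell^2$ norm at most $\|g\|\|b\|_1\le C_r/\sqrt n$. Apply Hoeffding's inequality to the $r^2$ entries of $K_1$ in an orthonormal basis of $\Ran\Phi$. We get $\|K_1\|\le C_rt\tau/\sqrt n$ with probability at least $1-e^{-t^2}$.

Combining this with \eqref{second}, we have $\|K\|\le C_rt\tau/\sqrt n$. The radii in Lemma \ref{discs} are then at most $C_rt\tau w_j^2/(|a_j|n^{3/2})$. By the hypothesis and $t\le\log n$, this is less than $\delta_j/(2n)$, so the lemma applies. \qed

\section{An application: The matrix pencil method}\label{sec:MP}

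\subsection{The method and the result}
Suppose that $\tilde y_{n+1}$ is also observed, with $|\xi_{n+1}|\le\epsilon$. Put
\[
\tilde A_1=(\tilde y_{k+1-l})=TA+E_1,\qquad E_1=(\xi_{k+1-l}).
\]
Let $\tilde U$ and $\tilde V$ contain the $r$ leading left and right singular vectors of $\tilde A$. The matrix pencil method \cite{HS} outputs the eigenvalues of the pencil $(\tilde U^*\tilde A_1\tilde V,\ \tilde U^*\tilde A\tilde V)$. A common variant first replaces $\tilde A_1$ by its best rank-$r$ approximation. The amplitudes are fitted as before.

\begin{theorem}
Theorems \ref{toy1}, \ref{bounded} and \ref{backward} hold for both versions of the matrix pencil method.
\end{theorem}

\begin{proof}
We use the pair (i). It suffices to show that the output is the spectrum of $T+KA^+$ on $\Ran\Phi$, for some $K=PKP$ with $\|K\|\le C_r\epsilon$. Indeed, in the basis $\Phi$ this is \eqref{rep} with the bound \eqref{Kbound}.

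Construct $U$ from $\tilde P$ in the same way as $V$ was constructed from $\tilde P'$. Put $Y=U^*EV$. By \eqref{V}, the pencil is equivalent to $(TA+U^*E_1V,\ A+Y)$ on $\Ran\Phi$. Since $\|A^+Y\|\le1/2$, its eigenvalues are those of
\[
T+K_0(P+A^+Y)^{-1}A^+,\qquad K_0:=U^*E_1V-TY .
\]
We have $E_1=SE+\e_nh^*$ for a vector $h$ with $\|h\|_\infty\le2\epsilon$. Also $PSP=T+P\e_n\ell^*$. Hence
\[
K_0=P\big([U^*,S]EV+U^*\e_nh^*V+\e_n\ell^*Y\big)P .
\]
Each term in the parentheses has $\bullet\to\circ$ norm at most $C_rm\epsilon$. By \eqref{gain}, $\|K_0\|\le C_r\epsilon$. This settles the first version.

Let $\tilde Q_1$ and $\tilde Q_1'$ project onto the orthogonal complements of the leading left and right singular spaces of $\tilde A_1$. The second version subtracts $U^*\tilde Q_1\tilde A_1\tilde Q_1'V$ from $K_0$. By Weyl's inequality, $\|\tilde Q_1\tilde A_1\tilde Q_1'\|\le\|E_1\|\le m\epsilon$. So it remains to prove
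\begin{equation}\label{last}
\|\tilde Q_1U\|,\ \|\tilde Q_1'V\|\le C_rm^{-1/2}.
\end{equation}

Apply Lemma \ref{expansion} to the pairs $(TA,E_1)$ and $(SA,SE)$. We have $(TA)^+=A^+T_-$ and $(SA)^+=A^+S^*$. By \eqref{shift} and \eqref{ell}, corresponding letters differ by
\[
\|Q-SQS^*\|\le C_rm^{-1/2},\quad\|A^+T_--A^+S^*\|\le C_rm^{-1/2}/\sigma_r,\quad\|E_1-SE\|\le2m^{-1/2}(m\epsilon).
\]
Replacing one letter at a time, we see that corresponding words of order $s\ge1$ differ by at most $C_rsm^{-1/2}(2m\epsilon/\sigma_r)^s$ in spectral norm. We now sum over all words. The projections for $S\tilde A$ are $S\tilde PS^*$ and $\tilde P'$, so
\[
\|\tilde Q_1-S(I-\tilde P)S^*\|,\ \|\tilde Q_1'-(I-\tilde P')\|\le C_rm^{-1/2}.
\]
Finally, $(I-\tilde P')V=0$, while $(I-\tilde P)S^*U=(I-\tilde P)[S^*,U]P$ has norm at most $Lm^{-1/2}\tn U$ by \eqref{P}. This proves \eqref{last}.
\end{proof}

\subsection{Related results}
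The study of stability in super-resolution goes back to Donoho \cite{Don}. Moitra \cite{Moi} analyzed the matrix pencil method for nodes separated on the scale $1/n$. For clusters, the closest results are \cite{LLF}, discussed in the introduction, and the work of Katz, Diab and Batenkov \cite{KDB}. The latter obtain the powers of $\Delta$ in \eqref{minimax} for Prony's method, which uses exactly $2r$ samples. They also point out the role of cancellation among the node errors. Our results concern the SVD-based methods, and are uniform in the number of samples.

For random noise, Ding, Epperly, Lin and Zhang \cite{DELZ} proved that ESPRIT has error $n^{-3/2}$, up to logarithms, for separated nodes. They also use a contour expansion and the Toeplitz structure. Their prefactor grows polynomially with the inverse separation. Theorem \ref{random} removes this prefactor down to separation $1/n$, and gives the optimal one below it. On the other hand, their bound is polynomial in $r$, and their model allows a tail of weak sources, which we do not treat. For separated nodes, Fannjiang, Li and Liao \cite{FLL} proved optimal rates for a different algorithm, Gradient-MUSIC.

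That Toeplitz-like matrices have commutators of low rank with the shift is the basis of displacement theory \cite{KKM}. The norm $\tn\cdot$ is a quantitative form of this idea, designed to survive the infinite expansion of Lemma \ref{expansion}.

\end{document}
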